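# Slight misspecification can shatter every cluster of a finite mixture model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite mixture model (FMM) with a prior on the number of components is known to use more and more components when it is misspecified. A common response is that the extra components are small and that the large ones still describe the subpopulations. We prove that this response fails for Gaussian FMMs with unknown means and covariances under standard priors. For a broad class of arbitrarily small departures from the model, the largest weight and the fraction of the data in the largest cluster both converge to 0 under the posterior. Even subpopulations that are exactly Gaussian, and far from the place where the model is wrong, break into vanishing pieces. The cause is an inequality valid for every data set: once there are many components, the posterior mixing measure is dominated on compact sets by a multiple of the prior base measure, up to a small error. We find the exact order of the threshold. With $N$ observations in $d$ dimensions and a geometric prior, order $(\log N)^{d+1}$ isolated outliers are necessary and sufficient to make the posterior inconsistent for the mixing measure.

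## 1 Introduction

Mixture models are fitted to find groups, such as cell types or ancestral populations. A standard Bayesian analysis combines Gaussian components, symmetric Dirichlet weights, and a prior on the number of components (Miller and Harrison, 2018). When this model is correct, the posterior recovers the components and their number for almost every true parameter (Nobile, 1994; Miller, 2023). Cai, Campbell and Broderick (2021) showed that when it is even slightly wrong, the number of components diverges.

That result leaves open the question that matters most to a user: are the groups themselves still found? Suppose that 99% of a population is exactly Gaussian and that the other 1% lies far away and has an irregular shape. One would expect the posterior to spend many small components on the 1% and to keep one large component for the rest. Divergence would then be harmless, since small components can be discarded.

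We show that this expectation is false. Under checkable conditions, which allow arbitrarily small and distant contamination, *no* component keeps a positive fraction of the weight or of the data. The posterior mixing measure also stays a fixed distance from the uncontaminated one, however small the contamination is.

Section 2 states the main result, Section 3 gives its assumptions, and Section 4 proves it. Section 5 treats outliers and shows that the threshold behind the result is sharp. Sections 6 and 7 discuss related work and limitations.

**Why divergence is not enough.** A growing number of components is compatible with a few large ones. So is consistency of the density, because in the example above a large component fits the data perfectly. Our result comes from comparing the prior volumes of different representations of almost the same density.

A Gaussian is itself a mixture of narrower Gaussians, and only about $(\log N)^d$ constraints are needed to make such a representation indistinguishable from the original. Meeting them costs about $(\log N)^{d+1}$ in log prior probability. Meanwhile a Dirichlet prior on $k$ components favors weights of comparable size. Under a geometric prior on $k$, breaking up a large component gains order $k$ in log prior probability. So a large $k$, wherever in the data it originates, breaks up every cluster.

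## 2 Main result

Let $\psi_\theta$ be the Gaussian density on $\mathbb R^d$ with parameter $\theta=(\mu,\Sigma)\in\Theta$. For a fixed $\gamma>0$, the model is
$$
k\sim\pi,\qquad p\mid k\sim \mathrm{Dirichlet}_k(\gamma,\dots,\gamma),\qquad \theta_j\overset{\text{iid}}{\sim}H,
$$
$$
Z_n\overset{\text{iid}}{\sim}\mathrm{Categorical}(p),\qquad X_n\overset{\text{ind}}{\sim}\psi_{\theta_{Z_n}}.
$$
Write $g=\sum_jp_j\delta_{\theta_j}$ for the mixing measure, $f=\sum_jp_j\psi_{\theta_j}$ for the mixture, and $n_j=\#\{n:Z_n=j\}$ for the cluster sizes.

**Theorem 2.1 (Main result).** *Let $X_1,X_2,\dots$ be i.i.d. from a density $f_0$. Suppose that*

- *Assumption 3.1: the priors $\pi$ and $H$ are of standard form;*
- *Assumption 3.2: the prior puts enough mass near $f_0$;*
- *Assumption 3.3: finite Gaussian mixtures do not approximate $f_0$ extremely quickly.*

*Then the following hold $f_0$-almost surely, for every $\delta>0$.*

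*(i) Every cluster shatters:*
$$
\Pi\big(\max_jp_j>\delta\mid X_{1:N}\big)\to0,\qquad \Pi\big(\max_jn_j>\delta N\mid X_{1:N}\big)\to0 .
$$

*(ii) For each compact $\Theta_0\subset\Theta$ there is a constant $C$, depending only on $\Theta_0$ and the prior, such that for every Borel $B\subset\Theta_0$,*
$$
\Pi\big(g(B)>CH(B)+\delta\mid X_{1:N}\big)\to0 .
$$

By (i), the fraction of pairs of observations that share a cluster tends to 0. So does the adjusted Rand index between a posterior draw and any partition into a bounded number of groups.

In (ii), the constant does not depend on $f_0$. Given a finite mixing measure $g_0$, choose a neighborhood $B$ of its atoms with $CH(B)<0.01$. The posterior eventually gives $B$ less than 2% of the weight, no matter how close $f_0$ is to the mixture generated by $g_0$. Thus merging nearly identical components does not recover $g_0$ either.

The assumptions cover geometric and Poisson priors on $k$, every $\gamma>0$, and the usual conjugate priors $H$. To give examples of $f_0$, call a density *regular* if it is bounded, has a finite third moment, and satisfies $\|f_0(\cdot+y)-f_0\|_1\le C|y|^{s_0}$ for some $s_0\in(0,1]$. The exponent $\alpha$ below is defined in Assumption 3.1. It equals 1 for a geometric prior and $\gamma/(1+\gamma)$ for a Poisson prior.

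**Proposition 2.2.** *Let Assumption 3.1 hold with $\alpha>0$. Every regular density satisfies Assumption 3.2. Assumption 3.3 holds in each of the following cases.*

*(a) $d\ge2$, and near some boundary point of a ball $O$ we have $f_0=f_1+f_2\mathbf 1_O$, where $f_1,f_2$ are continuous and $f_2$ is nonzero at that point.*

*(b) $d\ge1$, and $f_0=f_1+\epsilon W$ for almost every realization of $W$. Here $f_1$ is any density bounded below on some cube, $\epsilon>0$ is small, and $W$ is a random wavelet series on that cube with any prescribed finite smoothness (Appendix B).*

For example, when $d\ge2$, Theorem 2.1 applies to any finite Gaussian mixture contaminated by an arbitrarily small amount of uniform noise on an arbitrarily distant ball. In every dimension it applies to almost every perturbation of the kind in (b).

The main step toward Theorem 2.1 makes no assumption on the data.

**Theorem 2.3.** *Let Assumption 3.1 hold and let $\Theta_0\subset\Theta$ be compact. There is a constant $C$ such that, for every $N\ge3$, every data set $x_{1:N}$, and every Borel $B\subset\Theta_0$, with posterior probability at least $1-1/N$,*
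$$
g(B)\le CH(B)+C\frac{(\log Nk)^{d+1}}{k^\alpha}
\qquad\text{and}\qquad
\max_{j:\,\theta_j\in\Theta_0}p_j\le C\frac{(\log Nk)^{d+1}}{k^\alpha}.
$$

**Extension: Outliers.** Outliers also make $k$ large. Theorem 5.1 shows that the mixing measure is still learned in the presence of $R$ isolated outliers if $R^\alpha\le c(\log N)^{d+1}$, and is not learned if $R^\alpha\ge C(\log N)^{d+1}$. So the threshold in Theorem 2.3 has the right order in every dimension.

**Extension: A prior that resists outliers.** The prior $\pi_k\propto(k!)^{-(1+\gamma)}$ has $\alpha=0$. By the same theorem, it tolerates any $o(N)$ isolated outliers.

## 3 Precise setup and assumptions in Theorem 2.1

### 3.1 Notation and setup

Let $\mathbb V$ be a linear space of symmetric $d\times d$ matrices that contains $I$, and let $\Theta=\{(\mu,\Sigma)\in\mathbb R^d\times\mathbb V:\Sigma\succ0\}$. This covers full, diagonal and spherical covariances. Write $\phi_v$ for the $\mathcal N(0,vI)$ density, and $d_K$ for the supremum distance between distribution functions. For a measure $Q$ on $\Theta$, put $F_Q=\int\psi_\theta\,dQ$. Inequalities between functions hold at every point. The positive constants $c,C$ may change from line to line and never depend on $N$, $k$, $B$ or the data.

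It is convenient to remove the constraint that the weights sum to 1. Given $k$, draw $T\sim\mathrm{Beta}(\gamma k,1)$ independently of everything else, and form the *configuration* $\xi=\{(s_j,\theta_j)\}_{j\le k}$ with *masses* $s_j=Tp_j$. For any finite configuration or tuple, put $T(\xi)=\sum s_j$ and $F_\xi=\sum s_j\psi_{\theta_j}$. Then $f=F_\xi/T(\xi)$. Define
$$
\lambda(ds,d\theta)=\frac{s^{\gamma-1}}{\Gamma(\gamma)}\,ds\,H(d\theta),\qquad \Lambda=\sum_{k\ge0}\frac{\lambda^k}{k!},
$$
where $\lambda^k$ is the product measure. Since $(s_1,\dots,s_k,1-T)$ is $\mathrm{Dirichlet}(\gamma,\dots,\gamma,1)$, the prior density of $\xi$ with respect to $\Lambda$ is
$$
a_{|\xi|}\mathbf 1\{T(\xi)\le1\},\qquad a_k=\pi_k\,k!\,\Gamma(\gamma k+1),\quad a_0=0. \tag{1}
$$
The definition of $\Lambda$ gives the Mecke identity: for $\Phi\ge0$,
$$
\iint\Phi(\xi\cup z,z)\,\lambda^r(dz)\,\Lambda(d\xi)=\int\sum_{z}\Phi(\xi,z)\,\Lambda(d\xi), \tag{2}
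$$
where the sum is over ordered $r$-tuples of distinct points of $\xi$.

### 3.2 Model assumptions

**Assumption 3.1.**

(a) All $\pi_k$ are positive, and $ck^{-b}\le\pi_{k+1}/\pi_k\le Ck^{-b}$ for some $b\in[0,1+\gamma]$. We set $\alpha=1-b/(1+\gamma)$.

(b) $H$ has a Lebesgue density on $\Theta$ that is at least $\exp\{-C(1+|\mu|^2)(\|\Sigma\|+\|\Sigma^{-1}\|)^C\}$, and every data set has finite marginal likelihood.

Geometric and power-law priors have $b=0$, and Poisson priors have $b=1$. Part (b) holds for a Gaussian prior on the mean, conjugate or independent, combined with inverse-Wishart or inverse-gamma priors on the covariance.

The second assumption is a quantitative form of the Kullback–Leibler support condition used by Cai et al. (2021).

**Assumption 3.2.** For some $r\ge1$ and all small $\epsilon>0$, we have $\Pi(\mathrm{KL}(f_0,f)<\epsilon)\ge\exp(-\epsilon^{-r})$.

The third assumption quantifies misspecification. Let $\Delta_k$ be the infimum of $d_K(f,f_0)$ over mixtures $f$ with at most $k$ components.

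**Assumption 3.3.** $\alpha>0$, and $\log(1/\Delta_k)=o(k^{\alpha/(d+1)})$ as $k\to\infty$.

Divergence of $k$ requires only that every $\Delta_k$ be positive. Assumption 3.3 asks for more, but it still allows $\Delta_k$ to decay faster than every power of $k$.

## 4 Proof of Theorem 2.1

There are three steps. First, any group of components can be replaced by arbitrary narrower ones, together with a few correcting components, at almost no loss of likelihood. Second, counting these replacements proves Theorem 2.3. Third, misspecification forces $k$ above the threshold in that theorem.

### 4.1 Replacing components

**Lemma 4.1.** *Let $U\in[1/2,1]$, $\eta\in(0,1)$, and $F=\sum_{j=1}^Ju_j\psi_{\theta_j}$, where $u_j\ge0$, $\sum u_j\le U$, $|\mu_j|\le\rho$, and $\|\Sigma_j\|+\|\Sigma_j^{-1}\|\le L$. Then*
$$
\lambda^J\{z:T(z)\le U,\ F_z\ge(1-\eta)F\}\ge\exp\{-CJ[\log(J/\eta)+(1+\rho^2)L^C]\}.
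$$
*The same lower bound holds for $\Pi(f\ge(1-\eta)F\mid k=J)$.*

*Proof.* Put $\epsilon=\eta/(d+2)$. Let the $j$th point $(s,\mu,\Sigma)$ of $z$ range over
$$
0\le s-(1-\epsilon)u_j\le\frac{\epsilon}{2J},\qquad |\Sigma_j^{-1/2}(\mu-\mu_j)|\le\epsilon,\qquad (1+\epsilon)\Sigma_j\preceq\Sigma\preceq(1+2\epsilon)\Sigma_j .
$$
Then $T(z)\le(1-\epsilon)U+\epsilon/2\le U$. In the norm induced by $\Sigma_j^{-1}$,
$$
\frac{|x-\mu|^2}{1+\epsilon}\le|x-\mu_j|^2+\frac{|\mu-\mu_j|^2}{\epsilon}\le|x-\mu_j|^2+\epsilon .
$$
Hence $\psi_{(\mu,\Sigma)}\ge(1+2\epsilon)^{-d/2}e^{-\epsilon/2}\psi_{\theta_j}\ge(1-(d+1)\epsilon)\psi_{\theta_j}$, and so $F_z\ge(1-\eta)F$.

The integral of $s^{\gamma-1}$ over the allowed interval is at least $c(\epsilon/J)^{1+\gamma}$. The allowed set of $(\mu,\Sigma)$ has volume at least $c(\epsilon/L)^C$, and the density of $H$ on it is at least $\exp\{-C(1+\rho^2)L^C\}$. Multiplying these bounds gives the first claim. The second follows from (1), since $f\ge F_\xi$ and $\Gamma(\gamma J+1)\ge1/2$. ∎

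**Lemma 4.2.** *Let $\Theta_0$ be compact. There are $t\in(0,1/2]$, a set $D\subset\Theta$ with $H(D)>0$, and, for each $N\ge3$, an integer $1\le J\le C(\log N)^d$ with the following property. For every probability measure $Q$ on $\Theta_0$ and every measure $Q'$ on $D$ with $Q'(D)\le t$,*
$$
\lambda^J\big\{z:\ Q'(D)+T(z)\le1,\ \ F_{Q'}+F_z\ge(1-1/N)F_Q\big\}\ge\exp\{-C(\log N)^{d+1}\}.
$$

*Proof.* Choose $v>0$ and $L$ such that $4vI\preceq\Sigma\preceq LI$ on $\Theta_0$. Let
$$
D=\{(\mu,\Sigma)\in\Theta:\ |\mu|<1,\ 2vI\prec\Sigma\prec3vI\}.
$$
For $\theta\in\Theta_0\cup D$, let $\chi_\theta$ be the $\mathcal N(\mu,\Sigma-vI)$ density, so that $\psi_\theta=\phi_v*\chi_\theta$. Uniformly over $\theta\in\Theta_0$ and $\theta'\in D$,
$$
ce^{-|y|^2/(5v)}\le\chi_\theta(y)\le Ce^{-|y|^2/(3L)},\qquad \chi_{\theta'}(y)\le Ce^{-|y|^2/(5v)}.
$$
So there is $t\in(0,1/2]$ such that $t\chi_{\theta'}\le\chi_\theta$ for all such $\theta,\theta'$. It follows that $\chi:=\int\chi_\theta\,d(Q-Q')$ is nonnegative and that $F_{Q'}\le F_Q$.

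We now discretize $\chi$. Let $\delta=1/(11N)$ and $h=(C\log N)^{-1/2}$, with $C$ large. By Poisson summation, every Gaussian density $\varphi$ with covariance $\succeq(v/2)I$ satisfies
$$
\Big|h^d\sum_{y\in h\mathbb Z^d}\varphi(y)-1\Big|\le\sum_{i\in\mathbb Z^d\setminus\{0\}}e^{-\pi^2v|i|^2/h^2}\le\delta. \tag{3}
$$
This applies to $\chi_\theta$. For every $x$, it also applies to $y\mapsto\phi_v(x-y)\chi_\theta(y)/\psi_\theta(x)$, whose covariance is $(v^{-1}I+(\Sigma-vI)^{-1})^{-1}$. Put $u_y=h^d\chi(y)\ge0$ and $U=1-Q'(D)\ge1/2$. Then $\sum_yu_y\le U+2\delta$, and
$$
F_{Q'}+\sum_yu_y\phi_v(\cdot-y)\ge(1-\delta)F_Q-\delta F_{Q'}\ge(1-2\delta)F_Q .
$$

If $\rho$ is a large multiple of $\sqrt{\log N}$, then $\chi(y)\le\delta\phi_{2L}(y)$ for $|y|>\rho$. By (3), the terms with $|y|>\rho$ therefore sum to at most $2\delta\phi_{2L+v}$. Define
$$
F=\sum_{|y|\le\rho}u_y\phi_v(\cdot-y)+2\delta\phi_{2L+v}.
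$$
This sum has $J\le C(\log N)^d$ terms and total mass at most $U+4\delta$, and $F_{Q'}+F\ge(1-2\delta)F_Q$. The function $(1-8\delta)F$ has mass at most $U$. Apply Lemma 4.1 to it with $\eta=\delta$. The result follows because $(1-\delta)(1-8\delta)(1-2\delta)\ge1-1/N$. ∎

### 4.2 Proof of Theorem 2.3

Fix $k\ge1$ and $w\in[1/k,1]$. Put
$$
\ell=(\log Nk)^{d+1},\qquad M=k^\alpha,\qquad \zeta=M^{1+\gamma}.
$$
Decompose each configuration as $\xi=\xi'\cup S$, where $S$ contains the points with $\theta\in B$. Let $E_w=\{|\xi|=k,\ w\le T(S)\le2w\}$. We claim that
$$
\Pi(E_w\mid x_{1:N})\le\exp\{C\ell+CMH(B)-cMw\}. \tag{4}
$$

By (1), the posterior density with respect to $\Lambda$ is proportional to
$$
\omega(\xi)=a_{|\xi|}\mathbf 1\{T(\xi)\le1\}\prod_{n=1}^N\frac{F_\xi(x_n)}{T(\xi)} .
$$
By Assumption 3.1(a), there is $A\ge1$ with $A^{-1}j^{\alpha(1+\gamma)}\le a_{j+1}/a_j\le Aj^{\alpha(1+\gamma)}$ for all $j\ge1$. This ratio is at least $\zeta/A$ for $j\ge k$ and at most $A\zeta$ for $j\le k$. Hence, for $i,r\ge0$ with $k-i+r\ge1$,
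$$
a_{k-i+r}/a_k\ge(\zeta/A)^r(A\zeta)^{-i}. \tag{5}
$$

Take $t,D,J$ from Lemma 4.2, and define $c_0>0$ by $\lambda([u,2u]\times D)=c_0u^\gamma$. Fix $\kappa\ge1$ with $\kappa^{1+\gamma}\ge eA/c_0$, and set
$$
u=\kappa/M,\qquad m=\lfloor tw/(2u)\rfloor\le k .
$$

*The replacements.* Let $\xi'\cup S\in E_w$. Call an $(m+J)$-tuple $z$ *admissible* if its first $m$ points lie in $[u,2u]\times D$, and
$$
T(z)\le T(S),\qquad F_z\ge(1-1/N)F_S .
$$
Any choice of the first $m$ points has total mass at most $tT(S)$. Divide all masses by $T(S)$ and apply Lemma 4.2 to choose the last $J$ points. Scaling back multiplies $\lambda^J$ by $T(S)^{\gamma J}\ge k^{-\gamma J}$. So the admissible tuples have $\lambda^{m+J}$-measure at least $(c_0u^\gamma)^me^{-C\ell}$.

Replacing $S$ by an admissible $z$ does not increase the total mass. It multiplies the likelihood by at least $(1-1/N)^N\ge1/4$, whatever the data are. By (5),
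$$
\omega(\xi'\cup z)\ge\tfrac14(\zeta/A)^{m+J}(A\zeta)^{-|S|}\,\omega(\xi'\cup S).
$$
Integrate over admissible $z$ and use $(\zeta/A)^J\ge e^{-C\ell}$. This gives
$$
\mathbf 1_{E_w}\,\omega(\xi'\cup S)\le e^{C\ell}\Big(\frac{A}{c_0\zeta u^\gamma}\Big)^m(A\zeta)^{|S|}\,\mathbf 1\{T(S)\le2w\}\,\Omega(\xi'), \tag{6}
$$
where
$$
\Omega(\xi')=\mathbf 1\{|\xi'|\le k\}\int\omega(\xi'\cup z)\,\mathbf 1\{\text{the first $m$ masses of $z$ are}\ge u\}\,\lambda^{m+J}(dz).
$$

*Counting.* The measure $\Lambda$ factors into the corresponding measures $\Lambda_{B^c}$ for $\xi'$ and $\Lambda_B$ for $S$. A configuration of total mass at most 1 has at most $1/u$ points of mass at least $u$. So (2) gives
$$
\int\Omega\,d\Lambda_{B^c}\le\int\Omega\,d\Lambda\le u^{-m}(k+m+J)^J\int\omega\,d\Lambda\le u^{-m}e^{C\ell}\int\omega\,d\Lambda .
$$
For any $\beta>0$, the bound $\mathbf 1\{T(S)\le2w\}\le e^{\beta(2w-T(S))}$ gives
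$$
\int(A\zeta)^{|S|}\mathbf 1\{T(S)\le2w\}\,\Lambda_B(dS)\le\exp\{2\beta w+A\zeta H(B)\beta^{-\gamma}\}.
$$
Integrating (6) therefore yields
$$
\Pi(E_w\mid x_{1:N})\le e^{C\ell}\Big(\frac{A}{c_0\zeta u^{1+\gamma}}\Big)^m\exp\{2\beta w+A\zeta H(B)\beta^{-\gamma}\}.
$$
The middle factor is at most $e^{-m}\le\exp\{1-tMw/(2\kappa)\}$. Taking $\beta=tM/(8\kappa)$ proves (4).

*Conclusion.* Let $w_0=C_1(H(B)+\ell/M)$ with $C_1\ge1$, so that $w_0\ge1/k$. Given $k$, $g$ and the data, we have $T\ge1/2$ with probability at least $1-2^{-\gamma}$. On that event, $g(B)\ge2w_0$ implies $T(S)\ge w_0$. Sum (4) over the values $w=2^iw_0\le1$, $i\ge0$. For $C_1$ large, this gives
$$
\Pi\big(|\xi|=k,\ g(B)\ge2w_0\mid x_{1:N}\big)\le(Nk)^{-3}.
$$
Apply this bound to $B$ and to each cell of a partition of $\Theta_0$ into $k$ sets of $H$-measure at most $1/k\le\ell/M$. A component's weight is at most the weight of its cell. Since $\sum_k(k+1)(Nk)^{-3}\le1/N$, the theorem follows. ∎

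### 4.3 Misspecification forces many components

The next lemma combines the testing argument of Schwartz (1965) with the degenerate-limits argument of Cai et al. (2021).

**Lemma 4.3.** *Let $X_1,X_2,\dots$ be i.i.d. from a density $f_0$, and let $\Pi_N$ be any priors on $(k,p,\theta)$. Suppose that for some $a\in(0,1/3)$, almost surely for all large $N$,*
$$
\mathcal E_N:=\int\prod_{n=1}^N\frac{f(X_n)}{f_0(X_n)}\,d\Pi_N\ge\exp(-N^{1-3a}).
$$
*Then for each $\delta\in(0,1)$ there is a compact $\Theta_\delta\subset\Theta$ such that, almost surely, the following events have posterior probability tending to 1:*

*(a) $d_K(f,f_0)\le N^{-a}$;*

*(b) every component with $p_j\ge\delta$ or $n_j\ge\delta N$ has $p_j\ge\delta/e^2$ and $\theta_j\in\Theta_\delta$.*

*Proof.* Let $E_N$ be an event with probability $P_N(E_N)$ under the model's joint law of parameters, labels and data. By Fubini's theorem,
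$$
\mathbb E_{f_0}[\mathcal E_N\,\Pi_N(E_N\mid X_{1:N})]\le P_N(E_N). \tag{7}
$$
If $P_N(E_N)\le C\exp(-N^{1-2a}/4)$, then Markov's inequality and the Borel–Cantelli lemma give $\Pi_N(E_N\mid X_{1:N})\to0$ almost surely.

By Kiefer's inequality (Appendix A), the empirical distribution is almost surely within $N^{-a}/2$ of $f_0$ for all large $N$. Let $E_N$ be the intersection of this event with $\{d_K(f,f_0)>N^{-a}\}$. Kiefer's inequality under $f$ gives the required bound on $P_N(E_N)$. This proves (a).

Next, let $E_N$ be the event that some component has $n_j\ge\delta N$ and $p_j<\delta/e^2$. With $i=\lceil\delta N\rceil$, a union bound gives
$$
P_N(E_N)\le\binom Ni(\delta/e^2)^{i-1}\le e^{2-i}/\delta .
$$
So this event is also negligible under the posterior.

Finally, suppose that $d_K(f_i,f_0)\to0$ and $f_i\ge(\delta/e^2)\psi_{\theta_i}$. Then $(\psi_{\theta_i})$ is tight, so its means and covariances are bounded. Every weak limit point is dominated by a multiple of $f_0$, and is therefore a nondegenerate Gaussian. Thus $(\theta_i)$ is relatively compact in $\Theta$. Consequently, one compact set contains all components of weight at least $\delta/e^2$ of all mixtures close enough to $f_0$. Together with (a), this proves (b). ∎

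*Proof of Theorem 2.1.* For $2^{i-1}<N\le2^i$, put $\epsilon=2^{-i/(2r)}$. Let $Y(x)$ be the prior mean of $\log^+(f_0(x)/f(x))$ given $\mathrm{KL}(f_0,f)<\epsilon$. Since
$$
\int f_0\log^+(f_0/f)\le\mathrm{KL}(f_0,f)+\int(f-f_0)^+,
$$
Pinsker's inequality gives $\mathbb E_{f_0}Y\le2\sqrt\epsilon$. By Markov's inequality and Borel–Cantelli, almost surely $\sum_{n\le2^i}Y(X_n)\le2^i\epsilon^{1/4}$ for all large $i$. Jensen's inequality and Assumption 3.2 now give
$$
\log\mathcal E_N\ge-2^{i/2}-2^{i(1-1/(8r))}.
$$
So Lemma 4.3 applies with $a=1/(25r)$.

Fix $L>0$ and let $k_N=\lceil L(\log N)^{(d+1)/\alpha}\rceil$. By Assumption 3.3, $\Delta_{k_N}>N^{-a}$ for large $N$. Hence Lemma 4.3(a) gives $\Pi(k\le k_N\mid X_{1:N})\to0$. As $L$ is arbitrary, almost surely $(\log Nk)^{d+1}/k^\alpha\to0$ in posterior probability.

The first bound of Theorem 2.3 now gives (ii). The second bound, applied with $\Theta_0=\Theta_\delta$ and combined with Lemma 4.3(b), gives (i). ∎

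## 5 Extension to outliers

In this section $H$ is a normal–inverse-Wishart prior on full covariance matrices. The prior $\pi$ is either geometric or satisfies Assumption 3.1(a) with $b>0$. The data $X_{1:N}$ are i.i.d. from a finite Gaussian mixture $f_0$, whose mixing measure $g_0$ has $k_0$ atoms. Constants may depend on $g_0$.

We append $R=R_N\ge1$ further points $Y_{1:R}$, whose positions may depend on $X_{1:N}$. Let $\mathcal I$ be the event that each $Y_i$ is alone in its cluster. Call these outliers *isolated* if $\Pi(\mathcal I\mid X_{1:N},Y_{1:R})\to1$ almost surely.

Outliers are isolated whenever each is sufficiently far beyond the preceding points. Indeed, the predictive density of $y$ given a cluster $S$ is of order $|y|^{-(\nu+|S|+1)}$ as $|y|\to\infty$, where $\nu$ is the prior degrees of freedom. Given $\eta\in(0,1)$, take each $|Y_i|$ so large that its predictive density, given any nonempty set of preceding points, is at most $\eta$ times its prior predictive density. Splitting off $Y_R,\dots,Y_1$ in turn then multiplies the marginal likelihood of any partition outside $\mathcal I$ by at least $1/\eta$. There are finitely many partitions, each with positive prior probability, so a small enough $\eta$ makes the posterior probability of $\mathcal I$ at least $1-1/N$.

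**Theorem 5.1.** *There are constants $0<c<C<\infty$ with the following property. Suppose that the outliers are isolated, $R=o(N)$, and $R^\alpha\le N^{1/5}$. Then, almost surely:*

*(a) If $R^\alpha\le c(\log N)^{d+1}$ for large $N$, the posterior probability of every weak neighborhood of $g_0$ tends to 1. So does that of $\{k\le R+m_0\}$, for some constant $m_0$.*

*(b) If $R^\alpha\ge C(\log N)^{d+1}$ for large $N$, the posterior probability of some weak neighborhood of $g_0$ tends to 0.*

*(c) If $R^\alpha/(\log N)^{d+1}\to\infty$, both conclusions of Theorem 2.1 hold.*

Part (a) needs a converse to Lemma 4.2, which shows that fitting $f_0$ with many components has a large prior cost. We prove it in Appendix C.

**Lemma 5.2.** *For large $N$ and $2^{d+1}\le m\le(\log N)^{d+1}$,*
$$
P_m:=\Pi\big(d_K(f,f_0)\le N^{-1/4}\mid k=m\big)\le C^m\exp\{-c\,m^{d/(d+1)}\log N\}.
$$

*Proof of Theorem 5.1.* On $\mathcal I$, write $k=R+m$. Let $V$ be the total weight of the outliers' components, and let $\tilde g$ be the normalized mixing measure of the other $m$ components.

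There are $(R+m)!/m!$ ways to label the outliers. Their weights and $1-V$ have prior law $\mathrm{Dirichlet}(\gamma,\dots,\gamma,\gamma m)$, independently of $\tilde g$. Integrate out these weights and the outliers' parameters. Given $\mathcal I$, the posterior of $\tilde g$ and the labels of $X_{1:N}$ is then the FMM posterior for $X_{1:N}$ alone, with $\pi$ replaced by
$$
\tilde\pi_m\propto\pi_{R+m}\,\frac{(R+m)!}{m!}\,\frac{\Gamma(\gamma R+\gamma m)}{\Gamma(\gamma m)}\,\frac{\Gamma(\gamma m+N)}{\Gamma(\gamma m+N+(1+\gamma)R)} .
$$
Given also $m$, the posterior of $V$ is $\mathrm{Beta}((1+\gamma)R,\gamma m+N)$. Hence $V\to0$ in posterior probability.

Put $M=R^\alpha$. The function $\Gamma(x+\gamma)/\Gamma(x)$ is increasing and asymptotic to $x^\gamma$. So the last factor in $\tilde\pi_m$ contributes a number in $[c,1]$ to the ratio $\tilde\pi_{m+1}/\tilde\pi_m$, and this ratio is within constant factors of $((R+m)^\alpha/m)^{1+\gamma}$. In particular,
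$$
cm^{-(1+\gamma)}\le\tilde\pi_{m+1}/\tilde\pi_m\le C(1+M/m)^{1+\gamma}.
$$
Moreover, the ratio is at most $1-c$ once $m\ge CM$. For $b>0$, this holds because $(R+m)^\alpha/m\le M/m+m^{\alpha-1}$. For a geometric prior, it holds because the ratio is at most $(\pi_2/\pi_1)(1+R/m)^{1+\gamma}(1+o(1))$ as $m\to\infty$.

Multiplying ratios, and using $\prod_{i\le m}(1+M/i)\le(e(1+M/m))^m$, we obtain for all $m\ge1$
$$
\varrho_m:=\tilde\pi_m/\tilde\pi_{k_0}\le\min\big\{(C(1+M/m))^{(1+\gamma)m},\ e^{CM-cm}\big\}. \tag{8}
$$
In particular, $\tilde\pi_{k_0}\ge e^{-CM}$. Lemma 4.1 with $F=f_0$ and $\eta=1/N$ shows that, under the prior $\tilde\pi$ and for large $N$,
$$
\mathcal E_N\ge\tilde\pi_{k_0}N^{-C_0}\ge\exp(-N^{1/4}). \tag{9}
$$
So Lemma 4.3 applies to $\tilde g$ with $a=1/4$.

*Parts (b) and (c).* Apply Theorem 2.3 to all $N+R$ points, and note that $k>R$ on $\mathcal I$. For (b), let $B$ be a small open neighborhood of the atoms of $g_0$. If $R^\alpha/(\log N)^{d+1}$ is large enough, then $g(B)\le1/2$ with posterior probability tending to 1. The set $\{g:g(B)>1/2\}$ is a weak neighborhood of $g_0$, so (b) follows. For (c), the error term in Theorem 2.3 tends to 0. We conclude as in the proof of Theorem 2.1, using Lemma 4.3(b) for $\tilde g$ and the fact that $V\to0$.

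*Part (a).* Let $\ell=(\log N)^{d+1}$, and suppose $M\le\ell$. With $x=\ell/m$, we have $m^{d/(d+1)}\log N=mx^{1/(d+1)}$. By (8) and Lemma 5.2, there is a constant $x_0\ge1$ such that for $2^{d+1}\le m\le\ell/x_0$,
$$
\varrho_mP_m\le\exp\{m[C+(1+\gamma)\log(1+x)-cx^{1/(d+1)}]\}\le\exp\{-\tfrac c2m^{d/(d+1)}\log N\}.
$$
If $M/\ell$ is below a small constant, the second bound in (8) gives $\sum_{m>\ell/x_0}\varrho_m\le Ce^{-c\ell}$. Hence, for a large constant $m_0$ and all large $N$,
$$
\sum_{m>m_0}\varrho_mP_m\le N^{-C_0-2}.
$$
By (7) and the first inequality in (9), the event $\{m>m_0,\ d_K(F_{\tilde g},f_0)\le N^{-1/4}\}$ has expected posterior probability at most $N^{-2}$, given $\mathcal I$. Combine this with Lemma 4.3(a). Almost surely, with posterior probability tending to 1, we have $m\le m_0$ and $d_K(F_{\tilde g},f_0)\le N^{-1/4}$.

Any sequence of mixing measures with these two properties converges weakly to $g_0$. To see this, pass to a subsequence along which the weights converge. By the last paragraph of the proof of Lemma 4.3, the atoms with positive limiting weight converge along a further subsequence. The limit is a finite mixing measure with mixture $f_0$, so it equals $g_0$ by identifiability. Since $V\to0$, the same conclusion holds for $g$. ∎

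## 6 Related work

The closest work is Cai et al. (2021), who prove that $k$ diverges for general component families. They do not determine what happens to the weights, the partition or the mixing measure. Our results concern Gaussian components and need a quantitative form of misspecification, but they show that all three fail.

Several results support discarding small components in other settings. Rousseau and Mengersen (2011) show that an overfitted, well-specified mixture of fixed size empties its extra components when $\gamma$ is small and tends to duplicate components when $\gamma$ is large. Their proof also compares prior volumes, but our effect is driven by the growth of $k$ and occurs for every $\gamma$. Guha, Ho and Nguyen (2021) recover the number of components by merging and truncating. They also prove contraction of the mixing measure for misspecified location mixtures, where the limiting mixing measure is unique. Ascolani (2026) shows that in well-specified Dirichlet process location mixtures, the extra clusters hold a vanishing fraction of the data. In simulations, Chaumeny et al. (2022) find that misspecified fits often remain interpretable.

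Two ingredients of our mechanism are known. Infinite location–scale Gaussian mixtures are not identifiable (Teicher, 1960). Also, a fixed Dirichlet parameter favors clusters of comparable size a priori (Miller and Harrison, 2018; Frühwirth-Schnatter, Malsiner-Walli and Grün, 2021). Theorem 2.3 shows that when $k$ is large, no data set can sustain a large component in a fixed compact set against this preference.

Our proofs also use familiar devices. Miller and Harrison (2014) bound posterior probabilities by mapping partitions to partitions with an extra cluster. Ghosal and van der Vaart (2001) approximate Gaussian mixtures with logarithmically many components. The distance-to-span argument in Appendix C is standard in random matrix theory.

Hennig (2004) shows that maximum likelihood with an estimated number of components is very stable against gross outliers, because they receive their own components. In Theorem 5.1, those extra components cause the breakdown. A Dirichlet process mixture with fixed concentration behaves differently. Its partition prior is a product over clusters, so given $\mathcal I$ the outliers have no effect on the partition of $X_{1:N}$.

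## 7 Discussion

In a Gaussian FMM, the number of components links all parts of the sample space. Once some part of the data forces $k^\alpha\gg(\log N)^{d+1}$, every cluster shatters. The posterior still learns the distribution $f_0$, so a good fit gives no warning.

The results have limits. They concern a fixed $\gamma$ and a fixed $H$. They do not cover Dirichlet parameters proportional to $1/k$, or the shared scale hyperprior in the synthetic experiments of Cai et al. (2021). We do not claim Assumption 3.3 for the univariate Laplace density, which we expect to lie at its boundary under a geometric prior. The constants are not optimized, and we have not studied the sample sizes at which shattering becomes visible. Finally, the prior with $\alpha=0$ resists isolated outliers, and it remains open whether it preserves large clusters under general contamination.

## Appendix A. Background results

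We use the following facts.

1. (Kiefer, 1961.) For an i.i.d. sample of size $N$ from any law on $\mathbb R^d$, the $d_K$-distance between the empirical distribution and that law exceeds $x$ with probability at most $C_de^{-Nx^2}$.
2. (Yakowitz and Spragins, 1968.) A finite Gaussian mixture determines its finite mixing measure.
3. (Pólya, 1928.) If $P$ is a monic complex polynomial of degree $n\ge1$, then $\{y\in\mathbb R:|P(y)|\le\epsilon\}$ has length at most $4\epsilon^{1/n}$.
4. (Daubechies, 1988, and tensor products.) For every $r$ there is a compactly supported $\chi\in C^r(\mathbb R^d)$, with vanishing moments of all orders below $r$, such that the functions $2^{ld/2}\chi(2^lx-i)$, $l\ge0$, $i\in\mathbb Z^d$, are orthonormal.

In addition, for compactly supported $\chi\in C^d(\mathbb R^d)$, integration by parts gives
$$
\Big|\int\chi\,(f-f_0)\Big|\le\|\partial_1\cdots\partial_d\chi\|_1\,d_K(f,f_0). \tag{10}
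$$

## Appendix B. Proof of Proposition 2.2

**Assumption 3.2.** Let $1/h$ be a large integer. Divide $[-1/h,1/h]^d$ into cubes of side $h^2$, with centers $y$ and $f_0$-masses $u_y$. Define
$$
F=(1-h)\sum_yu_y\phi_{h^2}(\cdot-y)+u_*\phi_1,
$$
where $u_*\in[h,Ch]$ makes $F$ a density. Then
$$
\|f_0-F\|_1\le\|f_0-f_0*\phi_{h^2}\|_1+Ch\le Ch^{s_0},\qquad \log\frac{f_0(x)}{F(x)}\le C+\log\frac1h+\frac{|x|^2}2 .
$$
For $x\ge1$ we have $x\log x\le(x-1)(1+\log x)$. Hölder's inequality and the finite third moment therefore give
$$
\mathrm{KL}(f_0,F)\le\int_{f_0>F}(f_0-F)\,(1+\log(f_0/F))\le Ch^{s_0/3}.
$$
Every $f\ge(1-h)F$ then has $\mathrm{KL}(f_0,f)\le Ch^{s_0/3}$. The mixture $F$ has $J\le Ch^{-3d}$ components, and $\pi_J\ge e^{-CJ\log J}$. By Lemma 4.1, such $f$ have prior probability at least $\exp(-h^{-C})$. This proves Assumption 3.2.

**A criterion for Assumption 3.3.** Let $\chi\in C^d(\mathbb R^d)$ have compact support and vanishing moments of all orders below $r$. Define
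$$
\mathcal T_hf(x)=\int f(x+hy)\chi(y)\,dy .
$$
By (10), $|\mathcal T_hf-\mathcal T_hf_0|\le Ch^{-d}d_K(f,f_0)$.

If $\Sigma\succeq hI$, the derivatives of $\psi_\theta$ of order $r$ are bounded by $Ch^{-(d+r)/2}$. Taylor's theorem then gives $|\mathcal T_h\psi_\theta|\le Ch^{(r-d)/2}$. Otherwise, some unit vector $\mathbf e$ has $\mathbf e^\top\Sigma\mathbf e<h$. For small $h$, and $x$ outside the slab $\{|\mathbf e^\top(x-\mu)|\le2h^{1/3}\}$, a Gaussian tail bound gives $|\mathcal T_h\psi_\theta(x)|\le Ch^{-d}\exp(-h^{-1/3}/2)$. So a mixture with $k$ components satisfies $|\mathcal T_hf|\le Ch^{(r-d)/2}$ outside $k$ slabs of width $4h^{1/3}$.

Now let $0\le s<(r-d)/2$. Suppose that for all small $h=2^{-l}$, the set $\{|\mathcal T_hf_0|\ge ch^s\}$ cannot be covered by $h^{-1/7}$ such slabs. Then $\Delta_k\ge c'h^{s+d}$ for $k\le h^{-1/7}$. Hence $\Delta_k\ge k^{-C}$ for large $k$, and Assumption 3.3 holds.

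**Case (a).** Take $s=0$ and $r=d+1$. Let $\chi$ be the $r$th iterated Laplacian of a smooth radial bump. It is radial and nonzero, so its Fourier transform does not vanish identically on the first axis. Hence $\iota:=\int_{y_1<-\tau}\chi\ne0$ for some $\tau\in\mathbb R$.

Consider points $x$ near the given boundary point, at signed distance $\tau h$ outside $O$. Uniformly over these points, $\mathcal T_hf_0(x)=\iota f_2(x)+o(1)$. They form a piece of a sphere with area bounded below. A slab of width $4h^{1/3}$ covers area $O(h^{1/6})$ of that sphere, so the criterion applies.

**Case (b).** Fix any $s>0$, and take $\chi$ from Appendix A, item 4, with $r>2s+d$. Define
$$
W(x)=\sum_{l,i}2^{-sl}U_{l,i}\,\chi(2^lx-i),
$$
where the $U_{l,i}$ are independent and uniform on $[-1,1]$, and the sum runs over wavelets supported in the given cube. The series is bounded by a nonrandom constant, has integral 0, and is Hölder of every order below $s$. So $f_0$ is a density for small $\epsilon$, and it is regular if $f_1$ is.

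For $h=2^{-l}$ and each index $i$ in the sum, orthonormality gives
$$
\mathcal T_hf_0(hi)=\mathcal T_hf_1(hi)+\epsilon h^sU_{l,i}.
$$
These values are independent, and each has modulus at least $\epsilon h^s/4$ with probability at least $3/4$. There are order $h^{-d}$ of them. By Hoeffding's inequality and Borel–Cantelli, almost surely at least half have this modulus for all large $l$. A slab contains a fraction $O(h^{1/3})$ of the points $hi$, so the criterion applies. ∎

## Appendix C. Proof of Lemma 5.2

**A polynomial estimate.** Let $P$ be a complex polynomial in $d$ variables, of degree less than $q$ in each, with some coefficient of modulus at least 1. Then
$$
\mathrm{Leb}\{y\in[0,1]^d:|P(y)|\le\epsilon^d\}\le16d\,\epsilon^{1/q}. \tag{11}
$$
For $d=1$, write $P=c_*\prod(y-r_i)$. Every coefficient has modulus at most $2^q|c_*|\prod\max(1,|r_i|)$. If $|r_i|>2$, then $|y-r_i|\ge|r_i|/2$ on $[0,1]$. It follows that $|P|\ge4^{-q}|P_1|$ on $[0,1]$, where $P_1$ is the monic polynomial with the remaining roots. Pólya's bound gives (11) when $4^q\epsilon<1$, and otherwise (11) is trivial.

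For general $d$, view $P$ as a polynomial in $y_d$. By induction, one of its coefficients exceeds $\epsilon^{d-1}$ in modulus outside a set of measure $16(d-1)\epsilon^{1/q}$. Outside that set, apply the one-dimensional case.

**Reduction to linear constraints.** Put $q=\lfloor m^{1/(d+1)}\rfloor\in[2,\log N]$ and $\tau=N^{-1/16}$. For $i\in\{0,\dots,q-1\}^d$, let $t_i=(\sqrt{i_1},\dots,\sqrt{i_d})$. Writing hats for characteristic functions, define
$$
\mathbf v(\theta)=\big(\hat\psi_\theta(t_i)-\hat f_0(t_i)\big)_i\in\mathbb C^{q^d}.
$$

Suppose $d_K(f,f_0)\le N^{-1/4}$. If $\rho$ is a large multiple of $\sqrt{\log N}$, both $f_0$ and $f$ put mass at most $CN^{-1/4}$ outside $[-\rho,\rho]^d$. Applying (10) with a smooth cutoff gives
$$
\Big\|\sum_jp_j\mathbf v(\theta_j)\Big\|\le N^{-1/4}(\log N)^C\le N^{-1/5}.
$$
Call $\theta$ *wide* if some diagonal entry of $\Sigma$ exceeds $L_0$. For a large constant $L_0$, every wide Gaussian puts mass at least $N^{-1/25}$ outside the cube. So wide components have $p_j\le N^{-1/5}$.

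Now represent $p_j=s_j/\sum_{j'}s_{j'}$, with independent $s_j\sim\mathrm{Gamma}(\gamma,1)$. The event $\sum s_j>N^{1/20}$ has probability at most $2^{\gamma m}\exp(-N^{1/20}/2)$, which is negligible here. It remains to bound the probability that
$$
\Big\|\sum_js_j\mathbf v(\theta_j)\Big\|\le\tau^2,\qquad\text{and}\qquad s_j\le\tau^2\ \text{ for every wide }\theta_j. \tag{12}
$$

**A random component avoids a given subspace.** Put $n=q^d-1$, so that $cm^{d/(d+1)}\le n\le m/2$. We claim that every complex subspace $E$ of dimension less than $n$ satisfies
$$
H\{\theta\text{ not wide}:\ \mathrm{dist}(\mathbf v(\theta),E)\le\tau\}\le\beta:=\min\{1,C\tau^{1/(dq)}\}. \tag{13}
$$
Choose a unit vector $(c_i)$ orthogonal to $E$ and to $(\hat f_0(t_i))_i$. The distance in (13) is at least $|\sum_i\bar c_i\hat\psi_\theta(t_i)|$.

Fix $\mu$ and the off-diagonal entries of $\Sigma$, which lie in $[-L_0,L_0]$. The sum is then a polynomial in the variables $y_l=e^{-\Sigma_{ll}/2}$, of degree less than $q$ in each. Some coefficient has modulus at least $e^{-Cq}$. By (11), the sum has modulus at most $\tau$ only on a set of $y$ of measure at most $C\tau^{1/(dq)}$.

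The change of variables from $y$ to the diagonal entries has bounded Jacobian when those entries lie in $[0,L_0]$. On parameters that are not wide, the normal–inverse-Wishart density is at most $Ce^{-c|\mu|^2}$. Integrating over $\mu$ and the off-diagonal entries proves (13).

**Conclusion.** Examine $\theta_1,\dots,\theta_m$ in order. Call $j$ a *pivot* if $\theta_j$ is wide, or if $\mathbf v(\theta_j)$ is at distance greater than $\tau$ from the span of the vectors of the earlier pivots that are not wide. Stop once there are $n$ pivots.

By (13), each examined index fails to be a pivot with conditional probability at most $\beta$. So the probability of finding fewer than $n$ pivots is at most
$$
2^m\beta^{m/2}\le C^m\exp\{-c\,m^{d/(d+1)}\log N\}.
$$

Suppose instead that there are $n$ pivots. Condition on all the $\theta_j$ and on the masses of the indices that are not pivots. Under (12), the mass of each wide pivot lies in $[0,\tau^2]$. Reveal these masses first, and then reveal those of the other pivots in reverse order.

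At pivot $j$, project the sum in (12) onto the orthogonal complement of the span used to define that pivot. This removes every unrevealed term except $s_j\mathbf v(\theta_j)$, and the projection of $\mathbf v(\theta_j)$ has norm greater than $\tau$. So (12) confines $s_j$ to an interval of length at most $2\tau$, determined by what has been revealed. Such an interval has gamma probability at most $C\tau^{\min(\gamma,1)}$. Hence the conditional probability of (12) is at most
$$
(C\tau^{\min(\gamma,1)})^n\le C^m\exp\{-c\,m^{d/(d+1)}\log N\}.
$$
Adding the two cases proves the lemma. ∎
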